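\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\FP}{\mathsf{FracPick}}
\newcommand{\BD}{\mathsf{BlockDraw}}
\newcommand{\E}{\mathbf{E}}

\title{Strategyproof Maxmin Share Allocation of Chores\\ by Taking a Fraction of What Is Left}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aziz, Li and Wu proved that $m$ indivisible chores can be divided among $n$ agents by a deterministic strategyproof ordinal algorithm that approximates the maxmin share (MMS) within $O(\log\frac mn)$. We give a proof of a few lines: each agent in turn takes the same fraction of the remaining chores, rounded up. The resulting ratio is $1+2\ln\frac{2m}{n}$ for all $m>n$. We also reprove their randomized theorem, with a constant in place of $O(\sqrt{\log n})$ and without the matching theory used in recent work. Both proofs are self-contained.
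\end{abstract}

\section{Introduction}

When indivisible chores are shared among agents with additive costs, a standard benchmark for fairness is the maxmin share of \citet{Budish}. It is the cost of the worst bundle in the most even partition an agent can make. If costs are private, an allocation algorithm should also be strategyproof, so that lying never helps.

\citet{ALW19} were the first to combine these requirements for chores. Their first main theorem is that a deterministic strategyproof algorithm can achieve the ratio $O(\log\frac mn)$ from rankings alone. To our knowledge this bound has not been improved for general $n$ and $m$. The agents pick one after another, and the work of the proof lies in constructing and checking a sequence of quotas. We ask: \emph{can the bound be proved without working out the quotas?}

\subsection{Our results}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
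\hline
& Deterministic & Randomized\\ \hline
\citet{ALW19} & $O(\log\frac mn)$ & $O(\sqrt{\log n})$ in expectation\\
\citet{LTWZ} & -- & $2-\frac1n$ in every outcome\\
This paper & $1+2\ln\frac{2m}{n}$ & $5$ in expectation\\ \hline
\end{tabular}
\caption{MMS ratios of the strategyproof ordinal algorithms whose proofs we compare. The middle row refers to the simplest mechanism of that paper.}
\end{table}

Our main contribution is a simpler proof of the deterministic theorem \citep[Theorem~3.2]{ALW19}. The original proof compares an agent's bundle with the number of items she leaves behind, so each quota has to be checked against the sum of the quotas that follow it. It defines the quotas by a two-case formula with truncation, and evaluates one geometric sum for feasibility and another for the ratio. Small values of $n$ and $\frac mn$ are set aside.

We compare her bundle with her total cost instead. The cheapest $p$-fraction of \emph{any} set of items, rounded up, costs at most a $p$-fraction of the total plus one item. If every agent takes such a fraction, the ratio is therefore $1+pn$, whatever the other agents do. All that remains is to see that the items run out. No quota is computed, no sum is evaluated, and one argument covers all $m>n$.

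Next, we treat the randomized theorem \citep[Theorem~4.2]{ALW19}. When $k$ agents remain, the next one receives a random $\frac1k$-fraction of the remaining items, spread evenly over her ranking. This gives ratio $5$. It needs no distinction between large and small items and no second phase of redistribution.

\subsection{Related Work}

\citet{ABM} studied strategyproof MMS approximation for goods, including sequential picking with fixed quotas. The use of such rules for chores is due to \citet{ALW19,ALW24}, and we know of no proof of the deterministic theorem other than theirs. Our rule belongs to the same family, is strategyproof for the same reason, and also induces roughly geometric quotas. What changes is how the rule is specified and analysed. Counting geometric decay first and single items afterwards is familiar from the analysis of greedy set cover.

The randomized theorem was recently strengthened by \citet{LTWZ}, who obtain ratio $1.97$ in every outcome. Their simplest mechanism has ratio $2-\frac1n$. It cuts each ranking into blocks and applies Hall's theorem repeatedly, so that each agent receives one item per block and each item with probability $\frac1n$. Rounding of this kind appears earlier in \citet{BCKM}. We borrow both the blocks and the equal probabilities, but form the blocks from the remaining items, so no matching has to be found. Our randomized guarantee is weaker than theirs. The proof needs fewer tools, though we do not claim that it is shorter once Hall's theorem is granted. Its exponential moment calculation is the standard one for negatively correlated variables \citep{PS}, and is given in full.

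\section{Model and Preliminaries}

Let $N=\{1,\dots,n\}$ be the agents and $M$ a set of $m$ items. Agent $i$ has cost $c_{ij}\ge0$ for item $j$, and $c_i(S)=\sum_{j\in S}c_{ij}$. An allocation is a partition $X=(X_1,\dots,X_n)$ of $M$, with empty bundles allowed. We write $\log$ for $\log_2$.

\paragraph{MMS fairness.}
The maxmin share of agent $i$ is $\MMS_i=\min_X\max_k c_i(X_k)$. In any partition, the costliest bundle costs at least as much as the average bundle and as any single item. Hence
\begin{equation}\label{eq:mms}
c_i(M)\le n\cdot\MMS_i
\qquad\text{and}\qquad
c_{ij}\le\MMS_i\quad\text{for all }j\in M.
\end{equation}
If $m\le n$, a fixed allocation with at most one item per agent meets every share. So we assume $m>n$.

\paragraph{Models.}
An \emph{ordinal} algorithm receives only a ranking of the items from each agent. A ranking is truthful if it agrees with her costs, with ties broken arbitrarily. The algorithm is \emph{strategyproof} (SP) if a truthful ranking minimizes her cost, whatever the others report. It is \emph{$\alpha$-approximate} if truthful reports give $c_i(X_i)\le\alpha\cdot\MMS_i$ for all $i$.

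A randomized algorithm is \emph{SP in expectation} if a truthful ranking always minimizes the agent's expected cost. It is $\alpha$-approximate if truthful reports give $\E[\max_i c_i(X_i)/\MMS_i]\le\alpha$, where $0/0$ is read as $0$. These are the notions of \citet{ALW19,ALW24}. Our algorithms also apply when agents report cardinal costs, by using only the induced rankings.

\section{Ordinal Model: Deterministic Algorithms}

\begin{theorem}\label{th:det}
For all $m>n$, some deterministic ordinal algorithm is SP and $(1+2\ln\frac{2m}{n})$-approximate.
\end{theorem}

The ratio is at most $4\log\frac mn$ when $m\ge2n$, and at most $4$ otherwise. Thus this is the $O(\log\frac mn)$ theorem with an explicit constant.

\paragraph{$\FP$.}
Define $p\in(0,1)$ by
\[
m\,(1-p)^{n/2}=\frac n2 .
\]
The agents have one turn each, in a fixed order. An agent who finds $r$ items remaining receives the $\lceil pr\rceil$ of them that she ranks cheapest.

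\begin{proof}[Proof of Theorem~\ref{th:det}]
\emph{Strategyproofness.} An agent's report affects neither the set she finds nor the number of items she receives from it. The truth gives her a cheapest subset of that size.

\emph{All items are allocated.} Each turn leaves at most a $(1-p)$-fraction of the items it began with. By the choice of $p$, at most $\lfloor n/2\rfloor$ items remain after $\lceil n/2\rceil$ turns. Each of the other $\lfloor n/2\rfloor$ agents takes at least one item if any is left.

\emph{Approximation ratio.} Suppose agent $i$ finds a set $R$ of $r$ items. Its $\lfloor pr\rfloor$ cheapest items cost at most $p\cdot c_i(R)$, and she takes at most one more. By~\eqref{eq:mms},
\[
c_i(X_i)\le p\cdot c_i(M)+\max_j c_{ij}\le(pn+1)\cdot\MMS_i .
\]
Finally, $pn\le-n\ln(1-p)=2\ln\frac{2m}{n}$.
\end{proof}

Tracking the number of remaining items also gives a short proof that no other fixed quotas do asymptotically better \citep[cf.][Lemma~3.5]{ALW19}. This is not needed for either theorem. The minimum with $n$ below is necessary, because every allocation is $n$-approximate by~\eqref{eq:mms}.

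\begin{lemma}[Limits of fixed quotas]
Suppose the agents have one turn each, in a fixed order and with fixed quotas summing to $m$. If this rule is $\alpha$-approximate, then $\alpha\ge\frac12\min\{n,\log(1+\frac mn)\}$.
\end{lemma}

\begin{proof}
Assume $\alpha\le n/2$. An agent who finds $r$ items may have cost $1$ for these and $0$ for the rest. Her quota is therefore at most $\alpha\lceil r/n\rceil\le\frac{\alpha}{n}(r+n)$. So each turn multiplies $r+n$ by at least $1-\frac\alpha n\ge4^{-\alpha/n}$. After $n$ turns we get $n\ge4^{-\alpha}(m+n)$.
\end{proof}

\section{Ordinal Model: Randomized Algorithms}

To remove the dependence on $m$, we give each agent a representative fraction of the remaining items in place of the cheapest one. Costly items are then unlikely to pile up for the last agents.

\paragraph{$\BD$.}
Add dummy items of cost zero, placed at the cheap end of every ranking, until $n$ divides $m$. This changes no share. Set $R_n=M$. For $k=n,n-1,\dots,1$:
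\begin{itemize}
\item Sort $R_k$ from costliest to cheapest by agent $k$'s ranking, and cut it into consecutive blocks of $k$ items.
\item Draw one item from each block, uniformly and independently. These items form $X_k$. Set $R_{k-1}=R_k\setminus X_k$.
\end{itemize}
By induction $|R_k|=km/n$, so all blocks are full and $R_0=\emptyset$.

\begin{theorem}\label{th:rand}
The ordinal algorithm $\BD$ is SP in expectation and $5$-approximate.
\end{theorem}

Both properties come from the following estimate.

\begin{lemma}\label{lem:survive}
For any reports, any $0\le k\le n$ and any nonempty $S\subseteq M$, we have $\Pr[S\subseteq R_k]\le(k/n)^{|S|}$, with equality if $|S|=1$.
\end{lemma}

\begin{proof}
Condition on a value of $R_\ell$ that contains $S$, and let $s_t$ be the number of items of $S$ in its $t$-th block. Then $S\subseteq R_{\ell-1}$ with probability $\prod_t(1-\frac{s_t}{\ell})$. By Bernoulli's inequality this is at most $(\frac{\ell-1}{\ell})^{|S|}$, with equality if $|S|=1$. Multiply over $\ell=n,\dots,k+1$.
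\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rand}]
\emph{Strategyproofness.} By Lemma~\ref{lem:survive}, agent $k$ receives each item with probability $\frac kn-\frac{k-1}{n}=\frac1n$. Her expected cost is thus the same for all reports.

\emph{Approximation ratio.} Scale the costs so that every nonzero share equals $1$. By~\eqref{eq:mms}, $c_{kj}\le1$ and $c_k(M)\le n$. Let $W_k=c_k(R_k)$. The item that agent $k$ draws from her first block costs at most $1$. Each later one costs at most the average of the preceding block. Hence
\begin{equation}\label{eq:block}
c_k(X_k)\le1+\frac{W_k}{k}=4+\frac{W_k-3k}{k}\le4+2^{W_k-3k},
\end{equation}
since $x/k\le2^x$ for all real $x$. Using $2^x\le1+x$ on $[0,1]$ and then Lemma~\ref{lem:survive},
\[
\E\big[2^{W_k}\big]
\le\E\prod_{j\in R_k}(1+c_{kj})
=\sum_{S\subseteq M}\Pr[S\subseteq R_k]\prod_{j\in S}c_{kj}
\le\prod_{j\in M}\Big(1+\frac kn\,c_{kj}\Big)
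\le e^k .
\]
Together with~\eqref{eq:block}, this gives
\[
\E\Big[\max_k c_k(X_k)\Big]
\le4+\sum_{k=1}^n\E\big[2^{W_k-3k}\big]
\le4+\sum_{k\ge1}\Big(\frac e8\Big)^k<5.
\qedhere
\]
\end{proof}

\section{Conclusion}

Both ordinal guarantees of \citet{ALW19} follow from letting each agent take a fraction of what is left, for which she pays at most that fraction of the remaining cost plus one item. Fixed quotas cannot improve on the order of the deterministic bound. We do not know whether some other deterministic SP algorithm achieves a constant ratio.

\end{document}
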